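\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\LCS}{LCS}

\title{Interactive Coding for Insertions and Deletions:\\ Optimal Resilience over a Fixed Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask what fraction of insertions and deletions an interactive conversation can survive when the alphabet of the channel is fixed in advance. No coding scheme tolerates a $1/4$ fraction. Sherstov and Wu came within $\eps$ of this bound, but their alphabet grows as $\eps$ shrinks, so the answer was not known for any single alphabet.

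We determine it for all sufficiently large alphabets. Over any alphabet with at least $3\cdot 2^{16}$ symbols, and for every $\eps>0$, every two-party protocol has a deterministic constant-rate simulation that tolerates a $1/4-\eps$ fraction of edit corruptions. Thus the factor $1-1/q$ that the Plotkin bound imposes on $q$-ary one-way codes disappears entirely under interaction, even when the parties have no common clock.

For every alphabet size $q\ge2$ we also give a constant-rate scheme that tolerates $(1-1/q)/4-\eps$. In the binary case this is $1/8-\eps$, where earlier schemes tolerated only an unspecified small constant.

The proofs use two codes. One is an inner code in which no amount of deletion, short of almost all symbols, makes one word resemble another. The other is a tree code whose online decoder recovers the sender's whole history at almost every correctly received symbol, regardless of the insertions and deletions in between. Our schemes are not computationally efficient.
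\end{abstract}

\section{Introduction}

A channel that inserts and deletes symbols damages more than the content of a conversation. It also takes away the parties' agreement on how far the conversation has advanced. A basic question about such a channel is how much noise it can have before reliable interaction becomes impossible. The answer may depend on the alphabet, which belongs to the channel and is not chosen by the designer of the code. In this work we answer the question exactly for every alphabet above an absolute constant size, and we give a strong lower bound for all smaller ones.

\paragraph{Interactive communication.}
Alice and Bob hold private inputs and wish to run an $n$-round protocol. A coding scheme replaces it with a longer protocol from which both can recover the original transcript, although an adversary corrupts some of the transmissions. The scheme has constant rate if its length is $O(n)$.

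For substitution errors, Schulman~\cite{Sch} gave the first constant-rate scheme. Braverman and Rao~\cite{BR} showed that a $1/4-\eps$ fraction of errors can be tolerated and that $1/4$ cannot. Ghaffari and Haeupler~\cite{GH} reached the same bound efficiently. Both use an alphabet that grows with $1/\eps$. Over the binary alphabet the scheme of~\cite{BR} tolerates $1/8-\eps$. This was first beaten by Efremenko, Kol and Saxena~\cite{EKS}, and Gupta and Zhang~\cite{GZ1,GZ2} then reached $1/6-\eps$, matching the upper bound of Efremenko, Gelles and Haeupler~\cite{EGH}.

Braverman, Gelles, Mao and Ostrovsky~\cite{BGMO} introduced the model of \emph{edit corruptions}, in which the adversary deletes a symbol and inserts one in either direction. Their scheme tolerates a $1/18-\eps$ fraction. Haeupler, Shahrasbi and Vitercik~\cite{HSV} raised this to $1/10-\eps$. Using synchronization strings to simulate a substitution channel, they also gave an efficient scheme for $1/44-\eps$, and a binary scheme for sufficiently small error fractions. Haeupler and Shahrasbi~\cite{HS} brought the running time of this approach down to near-linear. Sherstov and Wu~\cite{SW} achieved $1/4-\eps$, again over an alphabet that depends on $\eps$.\footnote{The value $1/6-\eps$ quoted for their scheme in~\cite{HSV} refers to the convention of~\cite{BGMO}, under which the parties must give their outputs early. Corollary~\ref{cor:early} covers that convention.}

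The growing alphabet is tied to the method. The schemes that approach $1/4$ need codes of relative distance close to one, while the Plotkin bound limits large $q$-ary codes to relative distance about $1-1/q$. An argument based on code distance alone therefore stops at $(1-1/q)/4$. To our knowledge, the maximum tolerable fraction of edit corruptions was not known for any fixed alphabet.

\subsection{Our results}

Our main result is that one fixed alphabet suffices for every $\eps$.

\begin{theorem}\label{thm:main}
Let $q\ge 3\cdot2^{16}$. For every $\eps>0$ and every $n$-round protocol, there is a deterministic coding scheme over an alphabet of size $q$ that has length $O_\eps(n)$ and tolerates a $1/4-\eps$ fraction of edit corruptions.
\end{theorem}

With the upper bound of~\cite{BR}, this shows that the threshold is exactly $1/4$ for each such $q$. A simpler variant of the scheme works over every alphabet.

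\begin{theorem}\label{thm:all}
Let $q\ge2$. For every $\eps>0$ and every $n$-round protocol, there is a deterministic coding scheme over an alphabet of size $q$ that has length $O_{q,\eps}(n)$ and tolerates a $\frac14(1-\frac1q)-\eps$ fraction of edit corruptions. In particular, a binary channel supports a $1/8-\eps$ fraction.
\end{theorem}

Both schemes, like those of~\cite{BGMO,SW}, use exponential time, and the constants in their lengths are very large. We also do not settle the binary case, whose threshold we only place between $1/8$ and $1/6$.

Both theorems are proved by comparing two executions that look identical to Bob but have different correct outputs. For Theorem~\ref{thm:main} we need them to contain, together, about one corruption per round. The only danger comes from rounds that are uncorrupted in both, and a code over a fixed alphabet lets the adversary create a constant fraction of such rounds. To remove them, Bob names a transcript that he has been hearing, and Alice marks her symbols with a \emph{color} that says whether this name agrees with her input. Asking and answering in this way goes back to coding with feedback~\cite{Ber}, and it underlies the results of~\cite{EGH,EKS,GZ1,GZ2} for substitutions.

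Synchronization errors allow a new attack on this idea. The adversary can delete Bob's symbol and hand him a forged reply, which interferes with both directions at the price of one corruption. While forging Alice's symbols, it can therefore show Alice a subsequence of Bob's stream at no extra cost. With the usual inner codes, this subsequence can be a flawless encoding of a different name.

We block the attack with \emph{double waves}. Periodic words with geometrically growing run lengths are due to Bukh and Ma~\cite{BM} and were used as inner codes in~\cite{BGH,GHS}. Among such words, deletions turn a fast one into a slow one, but cannot do the reverse. A double wave has two coordinates whose speeds are ordered oppositely, so each word is faster than every other word in one coordinate. Reversing an order coordinatewise is familiar from constructions of permutations with short common subsequences~\cite{BBH}.

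The outer code is a tree code that can be decoded online under arbitrary insertions and deletions (Theorem~\ref{thm:tree}). It is an edit-distance analogue of the list tree codes of Braverman and Efremenko~\cite{BE} and the sensitive codes of Gupta and Zhang~\cite{GZ2}. On top of it the parties announce nodes of the protocol tree by back pointers, as in~\cite{BR}.

\subsection{The Organization of the Paper}
Section~\ref{sec:def} sets up the model and reduces decoding to a distance property. Section~\ref{sec:codes} presents the two codes. Section~\ref{sec:scheme} describes the scheme and proves the facts common to its two variants. Section~\ref{sec:app} proves Theorems~\ref{thm:all} and~\ref{thm:main}, and Section~\ref{sec:tree} constructs the tree code.

\section{Definitions and preliminaries}\label{sec:def}

\paragraph{Error model and communication channel.}
We use the channel of~\cite{BGMO}. Alice sends first, and each party replies to every symbol it receives with one symbol. The adversary knows both inputs. It either delivers the symbol in transit \emph{intact}, or performs an \emph{edit corruption}: it deletes the symbol and inserts one of its own choice. We call the corruption a \emph{substitution} if the inserted symbol goes to the other party, and a \emph{reflection} if it goes back to the sender.

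A scheme of length $2N$ stops when one party has received $N$ symbols. Each party maintains a guess for the transcript, and its output is its guess when the execution stops. The scheme \emph{tolerates a $\delta$ fraction} of edit corruptions if both outputs are correct whenever there are at most $2\delta N$ corruptions.

\paragraph{Interactive protocols.}
As usual, we take the noiseless protocol to be deterministic, binary and alternating, and view it as a complete binary tree of depth $n$. Alice's input $x$ selects a child of every node of even depth, and Bob's input $y$ does so at odd depths. A node other than the root is \emph{owned} by the party that chooses the edge into it. The \emph{transcript} is the unique leaf that is consistent with both $x$ and $y$.

\paragraph{Rounds and cost.}
Bob ignores the content of the first symbol he receives. After that, the activity of either party consists of \emph{rounds}, in each of which it sends a symbol and then receives one. We carry out the analysis for Bob. The analysis for Alice is the same with the roles exchanged, since the ignored symbol changes our counts only by constants.

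A round of Bob can go in two ways. Either his symbol is reflected and Alice does nothing, or it reaches Alice, intact or substituted. In the second case Alice makes one or more \emph{steps}, each a reception followed by a reply. All her replies but the last are reflected, and the last reaches Bob, intact or substituted.

Fix $\Delta\in[1/2,1]$. The \emph{cost} of a set of Bob's rounds is the number of corruptions in them, except that each reflection of a symbol of Alice counts as $1-\Delta/2$. The discount accounts for the fact that these reflections bring the end of the execution closer.

\begin{definition}[Confusable Executions]
Two executions, both cut off at the end of Bob's round $t$, are \emph{confusable} if Bob has the same input and receives the same symbols in both, but the correct transcripts differ. Their \emph{total cost} is the sum of the costs of rounds $1,\dots,t$ in the two executions.
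\end{definition}

\begin{lemma}\label{lem:dist}
Let $\eps N\ge1$. Suppose that for every $t$, any two confusable executions of $t$ rounds have total cost at least $\Delta t-\eps N$, and that the same holds with the parties exchanged. Then the parties can choose their guesses so as to tolerate a $\Delta/4-\eps$ fraction of edit corruptions.
\end{lemma}

\begin{proof}
After $t$ rounds, Bob guesses the transcript of a cheapest execution that agrees with his input and his received symbols. This guess is correct whenever
\begin{equation}\label{eq:right}
\text{the actual cost of rounds $1,\dots,t$ is less than }(\Delta t-\eps N)/2 .
\end{equation}
Let Bob have completed $t$ rounds when the execution stops, and let $S$ be the number of Alice's reflected symbols. Either $t\ge N-1$, or Alice has received $N$ symbols, at most $t+1$ of them from Bob. In both cases $t\ge N-1-S$. The cost of Bob's rounds is at most
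\[
2\left(\tfrac\Delta4-\eps\right)N-\tfrac\Delta2S\;\le\;\tfrac\Delta2(t+1)-2\eps N ,
\]
so~\eqref{eq:right} holds.
\end{proof}

\paragraph{String notation.}
For a word $v$ and an interval $I$ of indices, $v[I]$ is the corresponding substring. $\LCS$ denotes the length of a longest common subsequence. We write $h\prec h'$ if $h$ is a proper prefix of $h'$, and $a_+=\max\{a,0\}$.

\section{Codes for Synchronization Errors}\label{sec:codes}

\subsection{Single and double waves}

\begin{definition}[Waves]
Fix integers $s,R\ge2$ and $K\ge1$. For $k\in[K]$, the \emph{single wave} $u_k$ over $\Z_s$ and the \emph{double wave} $w_k$ over $\Z_s^2$ are the infinite words
\[
u_k[\tau]=\lfloor \tau/R^k\rfloor \bmod s,\qquad w_k[\tau]=\bigl(u_k[\tau],\,u_{K+1-k}[\tau]\bigr).
\]
\end{definition}

\begin{lemma}\label{lem:wave}
Let $(v,v')=(u_k,u_{k'})$ with $k<k'$, or $(v,v')=(w_k,w_{k'})$ with $k\ne k'$. For all intervals $I$ and $I'$,
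\[
\LCS\bigl(v[I],v'[I']\bigr)\le \frac{|I|}{s}+\frac{|I'|}{R}+2R^K .
\]
\end{lemma}

\begin{proof}
In both cases there is a coordinate in which $v$ has run length $p\le R^K$ and $v'$ has run length $p'\ge Rp$. Consider only this coordinate. The word $v'[I']$ has at most $|I'|/p'+2$ runs. A common subsequence matches these runs into disjoint subintervals of $I$, using one letter in each. A subinterval of length $m$ contains any given letter at most $m/s+p$ times. Summing over the runs gives $|I|/s+p(|I'|/p'+2)$.
\end{proof}

For double waves the bound holds in both orders. Hence $v'[I']$ covers only about a $1/s$ fraction of $v[I]$, even when $I'$ is far longer than $I$, provided that $|I'|/R$ and $R^K$ are small compared with $|I|$.

\subsection{A tree code with an online decoder}

\begin{theorem}\label{thm:tree}
For every $\zeta\in(0,1)$ there is a $K$ such that for every $D$ there are a labeling $H:\{0,1\}^{\le D}\to[K]$ and an online decoder with the following property. The decoder reads an arbitrary sequence $\ell_1,\ell_2,\dots$ of at most $D$ labels, and outputs a string or $\bot$ after each. Let $j_1<\dots<j_m$ be any positions and $h_1\prec\dots\prec h_m$ any nonempty strings with $H(h_a)=\ell_{j_a}$ for all $a$. Then the output at position $j_a$ is $h_a$ for all but at most $\zeta D$ values of $a$.
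\end{theorem}

The proof is in Section~\ref{sec:tree}. We also need the following distance property.

\begin{corollary}\label{cor:tree}
If nonempty strings $h_1\prec\dots\prec h_m$ and $h'_1\prec\dots\prec h'_m$ satisfy $h_a\neq h'_a$ and $H(h_a)=H(h'_a)$ for all $a$, then $m\le2\zeta D$.
\end{corollary}

\begin{proof}
Run the decoder on $H(h_1),\dots,H(h_m)$. Each output is wrong for one of the two sequences.
\end{proof}

\section{The Coding Scheme}\label{sec:scheme}

\subsection{Description}

The scheme has two variants.
\begin{itemize}
\item The \emph{plain} variant uses the alphabet $\Z_q$, with $s=q$, $\Delta=1-1/q$, and the waves $v_k=u_k$.
\item The \emph{colored} variant uses the alphabet $\Z_s^2\times\{\mathsf{yes},\mathsf{no},\bot\}$, with $s=256$, $\Delta=1$, and the waves $v_k=w_k$. The last coordinate is the \emph{color}. Over a larger alphabet, any unused symbol is read as a fixed used one.
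\end{itemize}

\paragraph{Parameters.}
Let $J$ be a positive integer and $R$ a large integer. Put $\gamma=R^{-1/2}$ and $\zeta=R^{-2}$, take $K$ from Theorem~\ref{thm:tree}, and set
\[
L=R^{K+1},\qquad F=RL,\qquad M=R^3Ln,\qquad N=JM,\qquad D=30N/L .
\]
Each party divides its own rounds into \emph{slots} of $L$ rounds, \emph{frames} of $F$ rounds and \emph{epochs} of $M$ rounds. Slots are used for listening and frames for sending. From now on, $o(\cdot)$ refers to $R\to\infty$ with $J$ and $q$ fixed, and is uniform in $n$, the protocol, the inputs and the adversary. The last term in Lemma~\ref{lem:wave} is $2L/R=o(L)$.

\paragraph{Hearing a label.}
Let $z$ be the word received in a slot, with colors removed. The label $k$ is \emph{heard} in the slot if there is an interval $I$ such that
\begin{align*}
L-\LCS(z,v_k[I])+\tfrac12(|I|-L)_+&\le(\Delta/2-\gamma)L &&\text{(plain variant)},\\
\LCS(z,v_k[I])\ge L/4\quad\text{and}\quad |I|&\le5L &&\text{(colored variant)}.
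\end{align*}

\paragraph{Histories.}
Each party keeps a list of nodes that it has \emph{announced}, which initially contains only the root. The \emph{anchor} of a node is its grandparent, or the root if its depth is at most two. A node is described by its distance $d$ from its anchor in the list, in a prefix-free code of length at most $2\log_2d+1$, followed by at most two bits for the path from the anchor.

The party also keeps a binary string, its \emph{history}. This is a sequence of items, each with a two-bit tag. An item is a description of a node, a leaf called a \emph{name}, or an end mark. A string that does not parse is read as having no items.

Given a string $g$ that is supposed to be the other party's history, a party \emph{walks} down from the root. On its own turns it follows its input. On the other party's turns it moves to the child announced in $g$, and it stops if there is not exactly one. Algorithm~\ref{alg} gives the full procedure.

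\begin{algorithm}[ht]
\caption{The procedure of either party. Parts marked $(\ast)$ belong to the colored variant only.}\label{alg}
\textbf{At the start of each frame:}
\begin{enumerate}[nosep]
\item Append to the history the nodes announced since the previous frame began.
\item $(\ast)$ If an epoch has just ended, append as a name a leaf that got the most votes in that epoch.
\item Append an end mark. Let $h$ be the resulting history. Throughout the frame, the party sends $v_{H(h)}[\tau]$ as its $\tau$-th symbol overall, $(\ast)$ together with its color.
\end{enumerate}
\textbf{At the end of each slot:}
\begin{enumerate}[nosep,resume]
\item Feed the heard labels, in increasing order, to the decoder of Theorem~\ref{thm:tree}. One instance of the decoder runs through the whole execution.
\item For each string $g$ that it outputs, walk according to $g$. \emph{Request} the shallowest node on the walk that the party owns and has not announced, if there is one. If this node has now been requested at least $1+\log_2d$ times in all, where $d$ would be its distance from its anchor, announce it.
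\item $(\ast)$ Give one vote to each leaf reached by one of these walks.
\item $(\ast)$ If exactly one label was heard and its decoded string contains a name, compute the color $\mathsf{yes}$ if the last such name is consistent with the party's input, and $\mathsf{no}$ otherwise. In all other cases compute $\bot$. Attach this color to the replies to the $L$ symbols of the next slot. Symbols that get no color in this way carry $\bot$.
\end{enumerate}
\end{algorithm}

The anchor of a requested node has always been announced already, and a party announces only children selected by its own input. Therefore, if $g$ is a history that Alice really holds, Bob's walk stays on the path to the correct transcript. We call her history \emph{complete} if it contains every node she owns on this path. This happens exactly when the walk reaches the transcript.

\begin{lemma}\label{lem:size}
For large $R$, at most four labels are heard in any slot, and every history has length at most $D$.
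\end{lemma}

\begin{proof}
Suppose that in the plain variant $k<k'$ are both heard, with intervals $I,I'$ and common subsequences of lengths $m,m'$. Then $|I'|\le2L$, and Lemma~\ref{lem:wave} gives
\[
m+m'-L\le |I|/q+4L/R\le L/q+\tfrac12(|I|-L)_++4L/R .
\]
So the left sides of the two hearing conditions add up to at least $(\Delta-4/R)L$. This exceeds $(\Delta-2\gamma)L$, a contradiction. In the colored variant, five heard labels would give five sets of at least $L/4$ positions of the slot, any two sharing at most $5L/s+o(L)$ positions. Their union would have size at least $(5/4-50/256-o(1))L>L$.

A party thus decodes at most $4N/L\le D$ labels and makes at most $4N/L$ requests. A node announced at distance $d$ takes at most $2\log_2d+5$ bits, which is at most five times the number of its requests. A history therefore has at most $20N/L+J(n+2)+2N/F\le D$ bits.
\end{proof}

\subsection{Progress}

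Consider a slot of either party in a given execution. Its duration runs from the end of the previous slot to its own last reception. The \emph{span} of the slot is the smallest interval of the other party's stream that contains the symbols received intact in the slot. The slot is
\begin{itemize}[nosep]
\item \emph{mixed} if its span meets more than one frame of the other party;
\item \emph{served} by a frame if at least $L/10$ symbols arrive intact and all of them come from that frame;
\item \emph{failed} if it is served by a frame with history $h$, the label $H(h)$ is heard, and the decoder's output for it is not $h$;
\item \emph{regular} if it is neither mixed nor failed.
\end{itemize}
If $m$ symbols arrive intact and $b$ symbols of the other party are reflected during the slot, its \emph{noise} is $L-m+b/2$. Its span has length at most $L+b$. The slot is \emph{quiet} if its noise is at most $(\Delta/2-\gamma)L$.

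\begin{lemma}\label{lem:slots}
Each party has $O(N/(RL))$ slots that are not regular. A regular quiet slot is served by a frame, and the party decodes that frame's history in it. In the colored variant this holds for every regular slot of noise at most $3L/4$.
\end{lemma}

\begin{proof}
Spans are disjoint, so at most $N/F$ slots are mixed. For each frame that serves a failed slot, choose one such slot. The chosen slots appear in the order of their frames, and histories strictly grow. By Theorem~\ref{thm:tree} there are at most $\zeta D$ such frames. Each serves at most $10F/L$ slots, so at most $10R\zeta D=300N/(RL)$ slots are failed. For the remaining claims, take $I$ to be the span in the hearing condition.
\end{proof}

\begin{lemma}\label{lem:progress}
Let $I$ be an interval of Bob's rounds such that Alice's history is incomplete at the start of each. Then the cost of $I$ is at least $\frac\Delta2|I|-o(N)$.
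\end{lemma}

\begin{proof}
Cut $I$ into windows of $W=RF=o(N)$ rounds and discard the remainder. Call a window \emph{good} if its cost is at most $(\Delta/2-4\gamma)W$. It suffices to show that the good windows cover $o(N)$ rounds.

We first show that a good window contains many quiet slots of each party. Let it have $A$ reflections of Alice's symbols, $B$ reflections of Bob's, and $C$ substitutions, so that its cost is $c=C+B+(1-\Delta/2)A$. Bob receives $W$ symbols, and his slots inside the window have total noise at most $c$. Alice receives $W'=W+A-B\in[W/2,2W]$ symbols. Her slots inside the window have total noise at most $C+A+B/2$, and
\[
\tfrac\Delta2W'-(C+A+B/2)\;\ge\;\tfrac\Delta2W-c\;\ge\;4\gamma W .
\]
For either party, the slots inside the window contain all but $2L$ of its receptions there. Hence the sum of $\frac\Delta2L-\text{noise}$ over these slots is at least $4\gamma W-L\ge3\gamma W$. Slots that are not quiet contribute at most $2\gamma W$ in total, and a quiet slot contributes at most $L/2$. So each party has at least $\gamma W/L$ quiet slots in the window.

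Call a good window \emph{productive} if it contains a regular quiet slot of each party. By Lemma~\ref{lem:slots}, the other good windows cover $O(N/(\gamma R))=o(N)$ rounds.

Let $z_1,\dots,z_n$ be the nodes on the path to the transcript. Take two productive windows. If all the $z_j$ were announced before the earlier one, Alice's history would be complete by its end, because each party starts a new frame in every good window. This is impossible, as the later window lies in $I$. So let $z_j$ be the first node that is unannounced at the start of the earlier window. Throughout the later window, the two histories together contain $z_1,\dots,z_{j-1}$. The owner of $z_j$ correctly decodes the other party's history there, and then requests $z_j$ unless it has announced it in the meantime. Either way, $z_j$ is requested between the start of the earlier window and the end of the later one. Pairing up the productive windows, we see that their number is at most one more than twice the number of requests for $z_1,\dots,z_n$.

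It remains to count these requests. Suppose the anchor of $z_j$ is eventually announced, as otherwise $z_j$ is never requested. Let $d_j$ be the distance from the anchor to $z_j$ in the owner's final list, placing $z_j$ just after the end of the list if it is never announced. Then $z_j$ is requested at most $2+\log_2d_j$ times. For each party the $d_j$ telescope to at most $4N/L+1$. By concavity, there are at most $n(2+\log_2(D/n))=O(n\log(JR))$ requests. The productive windows thus cover $O(R^2Ln\log(JR))=o(N)$ rounds.
\end{proof}

\subsection{Coincidences}\label{sec:coin}

For the rest of the analysis, fix confusable executions $E_1,E_2$ of $t$ rounds, with inputs $(x_1,y),(x_2,y)$ and transcripts $T_1\ne T_2$. Bob behaves identically in both.

A round is \emph{late} if at its start Alice's history is complete in at least one execution. The other rounds are $1,\dots,t_0$ for some $t_0\ge 0$. By Lemma~\ref{lem:progress},
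\begin{equation}\label{eq:early}
\text{rounds $1,\dots,t_0$ have total cost at least }\Delta t_0-o(N).
\end{equation}
A history that is complete in one execution never occurs in the other, since Bob's walk along it reaches the transcript of the first.

A \emph{coincidence} is a late round at the end of which Bob receives a symbol of Alice intact in both executions. These two symbols are equal, and by the last remark they come from frames with different histories.

\begin{lemma}\label{lem:coin}
\leavevmode
\begin{enumerate}[nosep,label=(\alph*)]
\item In the plain variant there are at most $(t-t_0+S)/q+o(N)$ coincidences, where $S$ counts the reflections of Alice's symbols in late rounds of both executions.
\item In the colored variant, let $U$ be a union of at most $N/L$ intervals of Alice's stream in $E_i$. At most $|U|/s+o(N)$ coincidences deliver a symbol of $U$ in $E_i$.
\end{enumerate}
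\end{lemma}

\begin{proof}
Group the coincidences in question by the pair of frames that their symbols come from, and in (b) also by the interval of $U$. Coincidences advance in both of Alice's streams. So there are $O(N/L)$ groups, and they occupy disjoint intervals of rounds and disjoint intervals of each stream.

Consider the pairs of frames that occur and have equal labels. Take a maximal family of them in which no frame repeats. This family is strictly increasing in both executions, so it has at most $2\zeta D$ members by Corollary~\ref{cor:tree}. Every pair with equal labels shares a frame with a member. Such pairs therefore account for at most $4\zeta DF=o(N)$ coincidences.

Each remaining group is a common subsequence of two different waves, restricted to the intervals that the group occupies in the two streams. We apply Lemma~\ref{lem:wave} to it. The last two terms of that bound sum to $O(N/R)$ over all groups. For (b), let $I$ be the group's interval in $E_i$. These intervals are disjoint subsets of $U$. For (a), let $I$ be the group's interval in the execution with the smaller label. Then $|I|$ is at most the number of rounds the group occupies plus the number of Alice's reflections in those rounds. Summing $|I|/s$ over the groups gives both claims.
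\end{proof}

\section{Applications: Resilience over Fixed Alphabets}\label{sec:app}

\subsection{Arbitrary alphabets}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Use the plain variant with $J=1$. In a late round that is not a coincidence, some execution has a substitution toward Bob or a reflection of Bob's symbol, which costs $1$. In addition, each of the $S$ reflections of Alice's symbols costs $1-\Delta/2\ge1/q$. By Lemma~\ref{lem:coin}(a), the late rounds have total cost at least
\[
(t-t_0)-\frac{t-t_0+S}{q}+\frac Sq-o(N)=\Delta(t-t_0)-o(N).
\]
With~\eqref{eq:early}, the total cost is at least $\Delta t-\eps N$ once $R$ is large in terms of $q$ and $\eps$. Lemma~\ref{lem:dist} applies, and $N=JR^{K+4}n$ is linear in $n$.
\end{proof}

\subsection{Optimal resilience}

We now use the colored variant, in which a reflection of Alice's symbol costs $1/2$. For a late round, let $a_i\in\{0,1,2\}$ be the number of corruptions in $E_i$ other than such reflections. The round is \emph{doubly clean} if $a_1=a_2=0$, and in that case it is a coincidence. The \emph{excess} of a late round is
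\[
(a_1+a_2-1)_++\tfrac12\cdot\#\{\text{reflections of Alice's symbols in this round of $E_1$ or $E_2$}\}.
\]
Let $G$ be the number of doubly clean rounds and $X$ the total excess. Then
\begin{equation}\label{eq:late}
\text{the late rounds have total cost exactly }(t-t_0)-G+X .
\end{equation}
Our goal is to pay for $G$ with $X$.

Call an epoch of Bob \emph{ordinary} if it is not the first, it contains a late round, and in neither execution does Alice's history become complete during this epoch or the preceding one. All but at most $5M$ late rounds lie in ordinary epochs, and an ordinary epoch and its predecessor consist of late rounds. An ordinary epoch is \emph{separating} if the name that Bob appends at its start is $T_1$ or $T_2$. Such a name is consistent with exactly one of $x_1$ and $x_2$.

\begin{lemma}\label{lem:name}
For large $R$, if an ordinary epoch is not separating, then the preceding epoch has excess at least $M/80$.
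\end{lemma}

\begin{proof}
Suppose the preceding epoch has excess below $M/80$. We count the votes cast in its $M/L$ slots. As $J$ is fixed, only an $o(1)$ fraction of these slots fail to be regular in both executions.

The two costs of this epoch sum to at most $M+M/80$. We claim that some execution, say $E_1$, has a complete history throughout the epoch and cost at most $(1/2+1/80+o(1))M$ there. If both histories are complete, take the cheaper execution. Otherwise the incomplete one costs at least $M/2-o(M)$ by Lemma~\ref{lem:progress}, and we take the other. By Markov's inequality, more than a $0.31$ fraction of Bob's slots have noise at most $3L/4$ in $E_1$. By Lemma~\ref{lem:slots}, more than a $0.3$ fraction vote for $T_1$.

Next consider a slot that is regular in both executions and has excess at most $L/20$. At most $L/20$ of its symbols are intact in neither execution, and its span in each execution has length at most $2L$. Let a label $k$ be heard, through a common subsequence on at least $L/4$ positions. For some $i$, at least $L/10$ of these positions are intact in $E_i$, so the slot is served by a frame of $E_i$. Since $L/10>5L/s+o(L)$, Lemma~\ref{lem:wave} shows that $k$ is the label of that frame. The slot is not failed, so Bob decodes a true history from $E_i$, and this walk can end at no leaf other than $T_i$.

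Hence a leaf other than $T_1,T_2$ gets votes only from slots that are not regular or have excess above $L/20$. These form at most a $1/4+o(1)$ fraction. The name is therefore $T_1$ or $T_2$.
\end{proof}

\begin{lemma}\label{lem:color}
The separating epochs contain at most $44X/s+o(N)$ doubly clean rounds.
\end{lemma}

\begin{proof}
Let $r$ be such a round. In $E_i$, the symbol delivered to Bob is Alice's reply to a symbol in some slot $\sigma_i$ of hers. Its color was computed from the previous slot $\sigma_i^-$. We discard $r$ if one of the following holds for some $i$:
\begin{itemize}[nosep]
\item $\sigma_i^-$ does not exist, or its first reception comes before the epoch of $r$;
\item $\sigma_i^-$ is not regular;
\item the span of $\sigma_i^-$ is longer than $\sqrt R\,L$.
\end{itemize}
Each slot accounts for at most $L$ rounds $r$, and spans are disjoint. So the three cases discard $O(JL)$, $O(N/R)$ and $O(N/\sqrt R)$ rounds, which is $o(N)$ in total.

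Call a slot of Alice \emph{noisy} if more than $L/10$ of its symbols are not intact, and \emph{slow} if its span is longer than $5L$. Suppose $\sigma_i^-$ is not noisy. Then it is served by a frame of the current epoch, with some label $k$. For any other label, the common subsequence in the hearing condition has length at most
\[
\frac L{10}+\frac{5L}{s}+\frac{\sqrt R\,L}{R}+\frac{2L}R<\frac L4
\]
by Lemma~\ref{lem:wave}, applied with $I'$ equal to the span. So only $k$ can be heard, and it is heard unless $\sigma_i^-$ is slow. If it is heard, Alice decodes the current name and her color correctly reports whether the name is consistent with $x_i$. Otherwise her color is $\bot$.

The colors delivered in round $r$ are equal in the two executions, while the two correct colors differ. Consequently, \emph{either some $\sigma_i^-$ is noisy, or both are slow}. We count the two cases.

\emph{Noisy slots.} Let $\mathcal N_i$ be the set of Alice's noisy slots in $E_i$ whose receptions all occur in late rounds. Consider a symbol in such a slot that is not intact. If it is due to a reflection, it contributes $1/2$ to the excess. If it is due to a substitution in a round that is not a coincidence, that round has $a_1+a_2\ge2$ and contributes at least $1$. There are at most $2X$ symbols of these two kinds. Otherwise the symbol is substituted in a coincidence. With at most one exception per slot, this coincidence delivers a reply from the same slot. Lemma~\ref{lem:coin}(b) now gives
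\[
|\mathcal N_i|\cdot\frac{L}{10}\le 2X+|\mathcal N_i|\cdot\frac Ls+o(N),
\]
so $|\mathcal N_i|L\le21X+o(N)$. Apply Lemma~\ref{lem:coin}(b) again, this time to the replies in the slots that follow members of $\mathcal N_i$. Summing over $i$, at most $42X/s+o(N)$ rounds $r$ have a noisy $\sigma_i^-$.

\emph{Two slow slots.} In this case all of Alice's steps in $E_i$ during rounds $r-5L+1,\dots,r$ belong to $\sigma_i^-$ or $\sigma_i$, so there are at most $2L$ of them. Hence in at least $L$ of these rounds she makes no step in either execution. Each such round has $a_1=a_2=1$ and excess $1$, and lies between the first step of $\sigma_1^-$ and the last step of $\sigma_1$. A round without a step of Alice in $E_1$ lies in this way within at most two pairs of consecutive slots. So at most $2X/L$ slots occur as $\sigma_1$ in this case. By Lemma~\ref{lem:coin}(b), they account for at most $2X/s+o(N)$ rounds $r$.
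\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the colored variant with $J=\lceil10/\eps\rceil$. Let $X_e$ be the excess of epoch $e$. If epoch $e$ is ordinary but not separating, then during it Alice sends at most $M+2X_e$ symbols in $E_1$. By Lemma~\ref{lem:name} this is at most $80X_{e-1}+2X_e$. By Lemma~\ref{lem:coin}(b), all these epochs together contain at most $82X/s+o(N)$ doubly clean rounds. Adding Lemma~\ref{lem:color} and the epochs that are not ordinary,
\[
G\le\frac{126}{256}\,X+5M+o(N)\le X+\frac{\eps N}2+o(N).
\]
By~\eqref{eq:early} and~\eqref{eq:late}, the two executions have total cost at least $t-\eps N$ once $R$ is large in terms of $\eps$. Lemma~\ref{lem:dist} with $\Delta=1$ completes the proof. The alphabet has $3\cdot256^2$ symbols for every $\eps$, and $N=JR^{K+4}n=O_\eps(n)$.
\end{proof}

Braverman et al.~\cite{BGMO} require each party to give its output after $(1-2\delta)N$ of its own rounds, and they show that $\delta=1/6$ cannot be tolerated under this requirement. Our scheme is optimal in that setting too.

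\begin{corollary}\label{cor:early}
Under the early-output convention of~\cite{BGMO}, every $\delta<1/6$ can be tolerated at constant rate over any alphabet of size at least $3\cdot2^{16}$.
\end{corollary}

\begin{proof}
The cost is at most $2\delta N$, and $2\delta<(1-2\delta)/2$. So for small $\eps$, condition~\eqref{eq:right} holds with $\Delta=1$ at $t=(1-2\delta)N-O(1)$.
\end{proof}

\section{Tree Codes with Online Decoding under Edits}\label{sec:tree}

The decoder accepts a new string only when enough unused labels support it to pay for its description. As a result, everything the decoder ever accepts can be described by $O(D)$ bits, with a constant that does not depend on $K$. A random labeling then leaves little room for wrong answers.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $\alpha=\zeta/4$ and $K>2^{18/\alpha^2}$.

\emph{The decoder.} It maintains a partial map $\phi$ from positions to strings. Initially only position $0$ is assigned, and it gets the empty string. When $\ell_j$ arrives, the decoder looks for a \emph{chain}. This consists of an assigned position $p_0$, unassigned positions $p_1<\dots<p_c=j$ after $p_0$, and strings $\phi(p_0)=g_0\prec g_1\prec\dots\prec g_c$, such that $H(g_a)=\ell_{p_a}$ for all $a\ge1$ and
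\begin{equation}\label{eq:chain}
c\ \ge\ \alpha\bigl((p_c-p_0)+(|g_c|-|g_0|)\bigr).
\end{equation}
If there is a chain, the decoder takes the first one in some fixed order, sets $\phi(p_a)=g_a$ for all $a\ge1$, and outputs $g_c$. Otherwise it outputs $\bot$. Assignments are never changed.

\emph{Counting the final maps.} The set of positions at which a chain was found takes $D$ bits to describe. Each chain is then specified by the two differences in~\eqref{eq:chain} written in unary, the set of positions it uses, the bits that extend $g_0$ to $g_c$, and the set of lengths it uses. By~\eqref{eq:chain} this takes at most $3c/\alpha$ bits. Each position is assigned once, so the values $c$ sum to at most $D$. Thus the final map $\phi$ lies in a family $\Phi$ of size at most $2^{D+3D/\alpha+1}$ that depends neither on $H$ nor on the labels read.

\emph{The labeling.} Call a partial map $f:j_a\mapsto h_a$ with increasing positions in $[D]$ and nonempty strings $h_1\prec\dots\prec h_m$ an \emph{alignment}. There are at most $2^{3D}$ alignments. A \emph{collision} of $f$ and $\phi$ is a position $j$ at which both are defined, $f(j)\ne\phi(j)$, and $H(f(j))=H(\phi(j))$.

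Choose $H$ uniformly at random. Fix $f$, fix $\phi\in\Phi$, and fix $\lceil\alpha D\rceil$ positions at which they are defined and differ. Since $f$ is injective, the pairs $\{f(j),\phi(j)\}$ form a graph with at least $\alpha D$ non-isolated vertices. This graph contains a forest with at least $\alpha D/2$ edges, so all these positions are collisions with probability at most $K^{-\alpha D/2}$. As
\[
2^{3D}\cdot2^{D+3D/\alpha+1}\cdot2^{D}\cdot K^{-\alpha D/2}\le 2^{9D/\alpha}K^{-\alpha D/2}<1,
\]
there is an $H$ under which every alignment and every $\phi\in\Phi$ have at most $\alpha D$ collisions. Fix this $H$.

\emph{Correctness.} Let $f$ be the alignment in the statement and $\phi$ the decoder's final map. Every position $j_a$ that is ever assigned a string other than $h_a$ is a collision. So at most $\alpha D$ of the outputs at these positions are wrong strings.

Suppose the output at $j_a$ is $\bot$. Let $b<a$ be the largest index for which $\phi(j_b)=h_b$ holds at that time, where $j_0=0$ and $h_0$ is empty. Each of the positions $j_{b+1},\dots,j_a$ is then either a collision or unassigned. The unassigned ones include $j_a$, and with their strings they meet every requirement for a chain from $j_b$ except possibly~\eqref{eq:chain}. No chain was found, so
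\[
a-b\ \le\ \alpha\bigl((j_a-j_b)+(|h_a|-|h_b|)\bigr)+\#\{\text{collisions among }j_{b+1},\dots,j_a\}.
\]
Take this interval $(b,a]$ for the last index $a$ with output $\bot$, then for the last such index that is at most $b$, and so on. The resulting intervals are disjoint and cover all indices with output $\bot$. Summing the inequality over them shows that there are at most $2\alpha D+\alpha D$ such indices. In total, at most $4\alpha D=\zeta D$ outputs differ from $h_a$.
\end{proof}

\end{document}
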